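\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{InitData}{Initial Data}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\vo}{v_{\text{\o}}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[From relativistic Boltzmann to causal Navier--Stokes]{Causal relativistic Navier--Stokes equations from the Boltzmann equation}
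\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous derivation of causal first-order viscous hydrodynamics (BDNK theory) from the relativistic Boltzmann equation. Fix a smooth non-vacuum relativistic Euler flow of any amplitude, and any hydrodynamic frame that is causal, hyperbolic with constant multiplicities, and strictly stable. For small Knudsen number $\eps$, the Boltzmann equation and the viscous equations both have solutions for as long as the Euler flow is smooth. Their particle, energy and momentum densities differ by $O(\eps^2)$, and after an initial layer so do the fluxes. This rate is optimal, and it holds only for the Chapman--Enskog transport coefficients. The proof also establishes the vanishing viscosity limit of the BDNK equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

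A dilute gas of identical massive particles in Minkowski space is described by a density $F^\eps(t,x,p)$ which solves the relativistic Boltzmann (rB) equation
\begin{equation}\label{rB}
\partial_tF^\eps+v\cdot\nabla F^\eps=\frac1\eps\Q(F^\eps,F^\eps).
\end{equation}
Here $p\in\R^3$ is the momentum, $v$ is the velocity, $\Q$ is the collision operator, and $\eps$ is the Knudsen number. Speck and Strain \cite{SS} constructed solutions of \eqref{rB} that lie within $O(\eps)$ of the Maxwellian of a solution to the relativistic Euler (rE) system. Viscosity and heat conduction are effects of size $\eps$, so that estimate does not identify the equations which govern them.

For a Newtonian gas these are the compressible Navier--Stokes equations. Their direct relativistic analogues, due to Eckart and to Landau and Lifshitz, are acausal and have unstable equilibria \cite{HL}. Bemfica, Disconzi, Noronha and Kovtun \cite{BDN18,K,HK20,BDN22} showed that both defects can be removed by changing the definition of the temperature, chemical potential and velocity out of equilibrium. Such a definition is called a \emph{hydrodynamic frame}. We refer to the resulting second-order hyperbolic equations as the relativistic Navier--Stokes (rNS) system. Their derivations from kinetic theory have been formal.

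In this article we prove that the rNS system describes solutions of \eqref{rB} up to an error $O(\eps^2)$. The result holds in every frame that satisfies the causality and stability conditions of Definition \ref{D:adm}. The flow is not assumed to be near a constant state, and the gas may start exactly in local equilibrium.

The strategy comes from \cite{SS}. One expands about a solution of the rE system, finds the coefficients by solving linearized rE equations, and continues until the remainder is so small that its nonlinear terms can be estimated with a loss of powers of $\eps$. We apply this to \emph{both} equations and compare the two expansions. The main obstacle is on the fluid side. The rNS system is a singular perturbation of the rE system in which $\eps$ multiplies all second derivatives, and in a general frame it has no coercive entropy. Its local existence theory at fixed viscosity gives no time of existence independent of $\eps$. We obtain one from a frequency-dependent symmetrizer, built using only conditions in the rest frame of the fluid.

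\subsection{Notation and conventions}
The speed of light, the particle mass and Boltzmann's constant equal $1$. The metric is $\mathrm{diag}(-1,1,1,1)$ and $x^0=t$. Greek indices run from $0$ to $3$, and repeated indices are summed. We write $\nabla$ for the spatial gradient and $\partial$ for the space-time gradient. Multi-indices $I,I'$ refer to spatial derivatives. We set
\[
P=(P^0,p),\qquad P^0=\sqrt{1+|p|^2},\qquad v^\mu=P^\mu/P^0,\qquad v=(v^1,v^2,v^3).
\]
For a matrix or operator $S$ we put $\Real S=\frac12(S+S^*)$. Finally $\langle k\rangle=(1+|k|^2)^{1/2}$ and
\[
\|Y\|_{H^m_\eps}=\sum_{|I|\le m}\|(\eps\nabla)^IY\|_{L^2(\R^3)},\qquad\text{so that}\quad
\|Y\|_{L^\infty}\le C\eps^{-3/2}\|Y\|_{H^2_\eps}.
\]
Constants $C,c>0$ never depend on $\eps$.

\subsection{Hypotheses on the collision kernel}
Let $\varrho=((P-Q)^\mu(P-Q)_\mu)^{1/2}$ be the relative momentum of two particles and $\vartheta$ the scattering angle. In center-of-momentum form \cite{CK,SS},
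\[
\Q(F,F)(p)=\int_{\R^3\times\mathbb S^2}\vo\,\sigma(\varrho,\vartheta)\,[F(p')F(q')-F(p)F(q)]\,dq\,d\omega,
\]
where $\vo=\varrho\sqrt{\varrho^2+4}/(4P^0Q^0)\le1$, $P'+Q'=P+Q$, and
\begin{equation}\label{post}
P'^0=\frac{P^0+Q^0}2+\frac{\varrho}{2\sqrt{\varrho^2+4}}\,\omega\cdot(p+q).
\end{equation}
We write $\Q(F,G)$ for the associated \emph{symmetric} bilinear operator. Its weak form is
\begin{equation}\label{weak}
\int\Q(F,G)h\,dp=\frac12\int\vo\sigma F(p)G(q)[h(p')+h(q')-h(p)-h(q)]\,d\omega\,dq\,dp .
\end{equation}
We assume that $\sigma$ is measurable and that
\[
0<\sigma_0\le\sigma\le\sigma_1<\infty .
\]
Hard spheres are the case of constant $\sigma$.

\subsection{Maxwellians and the relativistic Euler equations}
Let $\phi=(1,P^0,P^1,P^2,P^3)$ be the vector of collision invariants. A \emph{state} is a vector $\psi=(\alpha,\beta_0,\dots,\beta_3)$ such that $\beta^\mu$ is future-directed and timelike. We write $\beta^\mu=u^\mu/\theta$, where $u$ is the four-velocity and $\theta$ the temperature. The states form an open convex set $\mathcal O\subset\R^5$. The Maxwellian of $\psi$ is $\M_\psi=e^{\psi\cdot\phi}$.

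The particle current and the energy-momentum tensor of $F$ are the components of
\[
J^\mu[F]=\int\phi\,v^\mu F\,dp\in\R^5 .
\]
Solutions of \eqref{rB} satisfy $\partial_\mu J^\mu[F^\eps]=0$. Put
\[
J^\mu_E(\psi)=J^\mu[\M_\psi],\qquad A^\mu(\psi)=\partial_\psi J_E^\mu=\int\phi\otimes\phi\,v^\mu\M_\psi\,dp .
\]
The $A^\mu$ are symmetric and $A^0>0$. Since $J^0_E$ is the gradient of a strictly convex function, it has a smooth inverse $\Psi$ on its range. The rE system, with the kinetic equation of state of \cite{SS}, is the symmetric hyperbolic system
\begin{equation}\label{rE}
\partial_\mu J^\mu_E(\psi)=A^\mu(\psi)\partial_\mu\psi=0 .
\end{equation}

\subsection{The relativistic Navier--Stokes equations}
Let $\eta,\zeta,\kappa$ be smooth positive functions of $(\alpha,\theta)$. They are the shear viscosity, the bulk viscosity and the conductivity. Define Lorentz covariant $5\times5$ matrices $D^{\mu\nu}(\psi)=(D^{\nu\mu}(\psi))^T$ by requiring that, in the rest frame of $\psi$,
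\begin{equation}\label{Ddef}
\partial_\mu\psi\cdot D^{\mu\nu}\partial_\nu\psi=\kappa|\nabla\alpha|^2+2\eta\theta\,|\mathring\nabla\beta|^2+\zeta\theta\,(\dive\beta)^2 .
\end{equation}
Here $\mathring\nabla\beta$ is the symmetric trace-free part of $(\partial_i\beta_j)_{1\le i,j\le3}$, and $\dive\beta$ is its trace. The Landau--Lifshitz currents are $J^\mu_E-\eps D^{\mu\nu}\partial_\nu\psi$. The rNS system is
\begin{equation}\label{rNS}
\partial_\mu J^\mu_\eps[\psi]=0,\qquad J^\mu_\eps[\psi]=J^\mu_E(\psi)-\eps B^{\mu\nu}(\psi)\partial_\nu\psi,
\end{equation}
where
\begin{equation}\label{Bdef}
B^{\mu\nu}=D^{\mu\nu}+A^\mu G^\nu+H^\mu A^\nu .
\end{equation}
The \emph{frame} consists of the smooth matrices $G^\nu(\psi)$ and $H^\mu(\psi)$. They are covariant under Lorentz transformations, including spatial reflections. The term with $G$ is a first-order redefinition of $\psi$, and the term with $H$ is a multiple of the rE equations. These are the two operations that generate the general-frame constitutive relations of \cite{K,HK20,BDN22}.

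For $z\in\mathbb C^4$ let $A(z)=A^\mu z_\mu$, $B(z)=B^{\mu\nu}z_\mu z_\nu$, and $\PP(z)=A(z)-B(z)$. The dispersion relation of \eqref{rNS} at a constant state, with $\eps=1$, is $\det\PP(\lambda,ik)=0$.

\begin{definition}\label{D:adm}
The frame is \emph{admissible} on an open Lorentz invariant set $\UU\subset\mathcal O$ if the following hold in the rest frame of each $\psi\in\UU$.
\begin{itemize}
\item[(A1)] \emph{Causal hyperbolicity.} $B^{00}$ is invertible. For $|k|=1$, the roots $\omega$ of $\det B(\omega,k)=0$ lie in $[-1,1]$, and the multiplicity of each root equals $\dim\ker B(\omega,k)$. The multiplicities do not depend on $\psi$.
\item[(A2)] \emph{Strict stability.} For $k\in\R^3$, every root of $\det\PP(\lambda,ik)=0$ has $\Real\lambda<0$, apart from $\lambda=0$ at $k=0$. The real parts stay away from $0$ as $|k|\to\infty$.
\end{itemize}
\end{definition}

The Boltzmann equation singles out particular coefficients. Put
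\[
\LL_\psi g=2\Q(\M_\psi,g),\qquad L_\psi h=-\M_\psi^{-1}\LL_\psi(\M_\psi h).
\]
The operator $L_\psi$ is self-adjoint and nonnegative on $L^2(\M_\psi dp)$. Its kernel $\mathcal N$ is spanned by the components of $\phi$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of this space, and let $\Pi$ be the orthogonal projection onto $\mathcal N$. For a state at rest, set $\mathfrak g[h]=\langle(1-\Pi)h,L_\psi^{-1}(1-\Pi)h\rangle$. The \emph{Chapman--Enskog coefficients} are
\begin{equation}\label{CE}
\kappa_*=\mathfrak g[v^1],\qquad\eta_*=\theta^{-1}\mathfrak g[v^1P^2],\qquad\zeta_*=\theta^{-1}\mathfrak g[v\cdot p/3].
\end{equation}
They are smooth and positive by Lemma \ref{L:CE}. We write $D_*$ for the corresponding tensor \eqref{Ddef}.

\subsection{Statement of main results}
The two theorems share the following hypotheses.

\begin{InitData}
The frame is admissible on $\UU$. The function $\psi_0:[0,T]\times\R^3\to\UU$ is a smooth solution of \eqref{rE}, equal to a constant $\psi_\infty$ for large $|x|$, and $\psi^\ini=\psi_0(0,\cdot)$. Given $U^\ini\in C_c^\infty(\R^3;\R^5)$, the data for \eqref{rNS} are
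\begin{equation}\label{dataNS}
\psi^\eps|_{t=0}=\psi^\ini,\qquad J^0_\eps[\psi^\eps]\big|_{t=0}=J_E^0(\psi^\ini)+\eps U^\ini .
\end{equation}
\end{InitData}

We will see that $B^{00}$ is invertible in every inertial frame, so \eqref{dataNS} determines $\partial_t\psi^\eps|_{t=0}$. Define the first-order currents by
\begin{equation}\label{J1}
J_1^\mu=A^\mu(\psi_0)\chi-D^{\mu\nu}(\psi_0)\partial_\nu\psi_0,\qquad\partial_\mu J_1^\mu=0,\qquad J_1^0|_{t=0}=U^\ini .
\end{equation}
This is a linear symmetric hyperbolic problem for $\chi$, so it has a unique solution. It does not involve the frame.

\begin{theorem}[Uniform existence for the rNS system]\label{T:fluid}
Let $\eta,\zeta,\kappa$ be smooth and positive.

\emph{(a)} There is a frame, admissible on all of $\mathcal O$, whose energy-momentum tensor is symmetric and whose characteristic speeds are less than $1$.

\emph{(b)} Take any admissible frame and data as above. For each $\ell\ge3$ there are $\eps_0,C,c>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{rNS}, \eqref{dataNS} has a unique classical solution on $[0,T]\times\R^3$. It satisfies $\|\psi^\eps-\psi_0\|_{H^\ell}\le C\eps$ and
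\begin{equation}\label{expNS}
\|J^\mu_\eps[\psi^\eps](t)-J^\mu_E(\psi_0(t))-\eps J_1^\mu(t)\|_{H^\ell}\le C\eps^2+C\eps e^{-ct/\eps}.
\end{equation}
The last term is absent when $\mu=0$.
\end{theorem}

For the kinetic equation we use the weight $w=(P^0)^\gamma$, the space $X=L^1(w\,dp)$, and the spaces $L^1_wE$ with norm $\int w(p)\|F(\cdot,p)\|_E\,dp$. The exponent $\gamma$ is any number that is sufficiently large in terms of the range of $\psi_0$ and of $\sigma_0,\sigma_1$.

\begin{theorem}[Derivation of the rNS system]\label{T:main}
Let $(\eta,\zeta,\kappa)=(\eta_*,\zeta_*,\kappa_*)$, and take any admissible frame and $\psi_0$ as above. Let $g^\ini\in C_c^\infty(\R^3;X)$ and
\begin{equation}\label{dataB}
F^\eps|_{t=0}=\M_{\psi^\ini}+\eps g^\ini .
\end{equation}
Let $\psi^\eps$ be the rNS solution with the same initial densities, that is, with $U^\ini=J^0[g^\ini]$. For each $\ell\ge3$ there are $\eps_0,C,c>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{rB}, \eqref{dataB} has a unique solution with $F^\eps-\M_{\psi_\infty}\in C([0,T];L^1_wH^\ell)$. It is nonnegative if its data are. For $0\le t\le T$,
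\begin{align}
\|J^0[F^\eps](t)-J^0_\eps[\psi^\eps](t)\|_{H^\ell}&\le C\eps^2,\label{main0}\\
\|J^j[F^\eps](t)-J^j_\eps[\psi^\eps](t)\|_{H^\ell}&\le C\eps^2+C\eps e^{-ct/\eps}\qquad(j=1,2,3).\label{mainj}
\end{align}
\end{theorem}

Neither the choice of coefficients nor the rate can be changed.

\begin{proposition}\label{P:sharp}
Take a frame that is admissible on a nonempty set $\UU$, and let $\mathcal E(\eps)$ be the supremum over $[0,T]$ of the left side of \eqref{main0}.

\emph{(a)} If $(\eta,\zeta,\kappa)\ne(\eta_*,\zeta_*,\kappa_*)$ at some state of $\UU$, there are data with $g^\ini=0$ for which $\mathcal E(\eps)\ge c\eps$ for small $\eps$.

\emph{(b)} There are nonnegative data \eqref{dataB} for which $\mathcal E(\eps)\ge c\eps^2$ for small $\eps$.
\end{proposition}

\begin{remark}
By \eqref{expNS}, any two admissible frames with the same $\eta,\zeta,\kappa$ predict the same currents up to $O(\eps^2)$ after the initial layer. Geroch \cite{Ge} and Lindblom \cite{Li} argued for an agreement of this kind between causal theories. The fields $\psi^\eps$ themselves differ in general at order $\eps$, which is why we compare currents.
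\end{remark}

\begin{remark}
The time $T$ may be any time before the rE solution breaks down. We do not treat shocks, vacuum, unbounded cross-sections, or coupling to gravity. We also do not treat the Israel--Stewart equations \cite{IS}, which have additional unknowns.
\end{remark}

\subsection{Historical background}
Caflisch \cite{Ca} justified the Hilbert expansion for the Newtonian Boltzmann equation, and Lachowicz \cite{La} included the initial layer. The Newtonian Navier--Stokes approximation is studied, for example, in \cite{KMN,DL}. The relativistic Euler limit of \cite{SS} was extended to charged gases in \cite{GX} and combined with the Newtonian limit in \cite{WX}. Dudy\'nski \cite{Du} studied the hydrodynamic modes of the linearized rB equation. Li and Zhong \cite{LZ} recently obtained the \emph{incompressible} Navier--Stokes system from the rB equation near a global Maxwellian. None of these results gives a causal viscous system.

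For the rNS system we refer to the surveys \cite{Di,Pa}. Closely related theories are due to Freist\"uhler and Temple \cite{FT}. Formal kinetic derivations are in \cite{BDN18,HK22,RDN}. Causal and stable frames are constructed in \cite{HK20,BDN22,Ar}. We include Theorem \ref{T:fluid}(a) to have one that visibly satisfies Definition \ref{D:adm} at every state. At fixed viscosity, local existence is proved in \cite{BDN22}. Decay and global existence near constant states for second-order dissipative hyperbolic systems are proved in \cite{FS,Sr}. We know of no earlier error estimate between the rB equation and the rNS system, and of no proof of the vanishing viscosity limit for the latter around general smooth flows.

Several of our tools are borrowed. The treatment of the initial layer follows \cite{La,Y}. Symmetrizers built separately at low, middle and high frequency appear in \cite{KOR,Sr}, and our low-frequency correction is a covariant form of the compensator of Shizuta and Kawashima \cite{SK}. That causality carries stability from one inertial frame to another is shown in \cite{BDN22,Ga}; we need a strict version. The frame in Theorem \ref{T:fluid}(a) realizes the effective viscosity of \cite{HZ}. The splitting of the kinetic remainder is of the type used in \cite{Ca,GMM}.

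\subsection{Outline of the article}
Section \ref{S:H} constructs a Hilbert expansion for a class of equations that contains both \eqref{rB} and \eqref{rNS}. Section \ref{S:NS} proves Theorem \ref{T:fluid}. Section \ref{S:B} studies the collision operator and proves Theorem \ref{T:main} and Proposition \ref{P:sharp}.

\section{The Hilbert expansion}\label{S:H}

We will write both equations in the form
\begin{equation}\label{abs}
\eps\partial_tU+\eps\partial_j\JJ^j(Z)=0,\qquad\eps\partial_tf=\GG(Z),\qquad Z=(U,f,\eps\nabla U,\eps\nabla f).
\end{equation}
Here $U\in\R^5$ is the vector of conserved densities, $f$ takes values in a Banach space $\mathfrak B$, and $\JJ^j,\GG$ are smooth maps. Let $U_0=J^0_E(\psi_0)$. We assume that there is a smooth map $E(U)\in\mathfrak B$, defined near the range of $U_0$, such that at $Z_U=(U,E(U),0,0)$
\begin{equation}\label{hyp1}
\GG(Z_U)=0,\qquad\JJ^j(Z_U)=J^j_E(\Psi(U)).
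\end{equation}
We also assume that, on the range of $U_0$, the operator $\Lambda(U)=\partial_f\GG(Z_U)$ satisfies
\begin{equation}\label{hyp2}
\|e^{s\Lambda(U)}\|\le Ce^{-cs}\qquad(s\ge0).
\end{equation}
In particular $\Lambda(U)$ is invertible. Put $f_0=E(U_0)$.

\begin{proposition}\label{P:H}
Let $U^\ini$ and $f^\ini$ be smooth and compactly supported, and let $N\ge2$. There are smooth functions $(U_n,f_n)(t,x)$ and $(\hat U_n,\hat f_n)(s,x)$, $1\le n\le N$, supported in a bounded set of $x$, with the following properties.
\begin{enumerate}
\item $\hat U_1=0$, and all derivatives of $\hat U_n,\hat f_n$ are $O(e^{-cs})$ for some $c>0$.
\item The pair
\[
(U_a,f_a)=(U_0,f_0)+\sum_{n=1}^N\eps^n\big[(U_n,f_n)(t,x)+(\hat U_n,\hat f_n)(t/\eps,x)\big]
\]
equals $(U_0,f_0)+\eps(U^\ini,f^\ini)$ at $t=0$.
\item For small $\eps$ it solves \eqref{abs} on $[0,T]$ up to residuals $r=(r_1,r_2)$, supported in a bounded set of $x$, with $|(\eps\partial_t)^i\nabla^Ir|\le C_{i,I}\eps^{N+1}$ for all $i,I$.
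\end{enumerate}
\end{proposition}

\begin{proof}
Split the argument $Z$ of the ansatz as $Z^o(\eps,t,x)+Z^l(\eps,s,x)$, where $s=t/\eps$ and $Z^l$ collects the terms with hats. For $\Phi\in\{\JJ^j,\GG\}$ we have $\Phi(Z)=\Phi(Z^o)+\hat\Phi$, where
\[
\hat\Phi(\eps,s,x)=\Phi\big(Z^o(\eps,\eps s,x)+Z^l(\eps,s,x)\big)-\Phi\big(Z^o(\eps,\eps s,x)\big).
\]
Let $\Phi_n$ be the $n$th Taylor coefficient in $\eps$ of $\Phi(Z^o)$ at fixed $t$. Let $\hat\Phi_n$ be that of $\hat\Phi$ at fixed $s$. Then $\hat\Phi_0=0$. We solve
\begin{gather}
\partial_tU_n+\partial_j\JJ^j_n=0,\qquad\partial_tf_{n-1}=\GG_n,\label{outer}\\
\partial_s\hat U_n+\partial_j\hat\JJ^j_{n-1}=0,\qquad\partial_s\hat f_n=\hat\GG_n\label{layer}
\end{gather}
for $1\le n\le N$. The equations of order zero hold by \eqref{rE} and \eqref{hyp1}. Suppose that all terms of index less than $n$ are known.

First set $\hat U_n=\int_s^\infty\partial_j\hat\JJ^j_{n-1}\,ds'$. This decays exponentially, and it vanishes when $n=1$.

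Next, differentiating \eqref{hyp1} shows that $\GG_n=\Lambda(U_0)(f_n-E'(U_0)U_n)$ plus known terms. So \eqref{outer} determines $f_n-E'(U_0)U_n$. By \eqref{hyp1} again, $\JJ^j_n=A^j(A^0)^{-1}U_n$ plus known terms, with coefficients evaluated at $\psi_0$. Thus $U_n$ solves an inhomogeneous linearized rE system. We solve it on $[0,T]$ with $U_n(0)=\delta_{n1}U^\ini-\hat U_n(0)$. This also determines $f_n$.

Finally, $\hat\GG_n=\Lambda(U_0(0,x))\hat f_n$ plus known terms. Each known term contains a factor with a hat and otherwise grows at most polynomially in $s$. We solve \eqref{layer} with $\hat f_n(0)=\delta_{n1}f^\ini-f_n(0)$. By \eqref{hyp2} and Duhamel's formula, $\hat f_n$ and its derivatives decay exponentially, after decreasing $c$. The supports stay bounded because the linearized rE system has finite speed of propagation.

This proves (1) and (2). Every derivative of $\hat\Phi$ in $(\eps,s,x)$ is bounded by a polynomial in $s$ times $e^{-cs}$ when $0\le\eps s\le T$. Taylor's formula for $\Phi(Z^o)$ and $\hat\Phi$ now gives (3).
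\end{proof}

The proof also shows that, with all spatial derivatives,
\begin{equation}\label{firstorder}
U_a=U_0+\eps U_1+O(\eps^2),\qquad\JJ^j(Z)=J^j_E(\psi_0)+\eps\JJ^j_1+O(\eps^2+\eps e^{-ct/\eps}),
\end{equation}
and that $U_1(0)=U^\ini$.

\section{Uniform existence for the relativistic Navier--Stokes equations}\label{S:NS}

\subsection{An admissible frame}\label{SS:frame}
Consider a state at rest. Identify $y\in\R^5$ with $y\cdot\phi\in\mathcal N$. Then $A^0$ is the inner product of $\mathcal N$, and $a(k)=(A^0)^{-1}A^jk_j$ is the operator $h\mapsto\Pi(v\cdot k\,h)$. Choose an orthonormal basis of $\mathcal N$ consisting of
\[
e_\pi=\frac{\Pi(v\cdot p)}{\|\Pi(v\cdot p)\|},\qquad e_j=\frac{P^j}{\|P^j\|}\quad(j=1,2,3),\qquad e_\varsigma\in\operatorname{span}\{1,P^0\}.
\]
Note that $\langle e_\pi,P^0\rangle>0$, since $\langle v\cdot p,P^0\rangle=\int|p|^2\M_\psi\,dp$. In the corresponding coordinates $(\pi,V,\varsigma)$, rotation invariance gives
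\[
a(k)(\pi,V,\varsigma)=(c_s\,k\cdot V,\ c_s\pi k,\ 0).
\]
Here $c_s>0$ is the speed of sound, and $c_s<1$ because $|v|<1$.

By \eqref{Ddef}, the self-adjoint operator $d(k)=(A^0)^{-1}D^{ij}k_ik_j$ has the quadratic form
\[
|k|^2(b_1\pi+b_2\varsigma)^2+d_\perp|k|^2|V|^2+(d_\parallel-d_\perp)(k\cdot V)^2,
\]
where $b_1\pi+b_2\varsigma=\sqrt\kappa\,\alpha$, $d_\perp=\eta\theta/\|P^1\|^2$ and $d_\parallel=(\frac43\eta+\zeta)\theta/\|P^1\|^2$. We have $b_2\ne0$. Indeed, $e_\varsigma$ is orthogonal to $e_\pi$, so it is not a multiple of $P^0$.

\begin{proof}[Proof of Theorem \ref{T:fluid}(a)]
Define
\[
g(k)(\pi,V,\varsigma)=(g_1\,k\cdot V,\ (g_2\pi+g_3\varsigma)k,\ g_4\,k\cdot V).
\]
Then
\[
[a(k),g(k)](\pi,V,\varsigma)=c_s\big(|k|^2((g_2-g_1)\pi+g_3\varsigma),\ (g_1-g_2)(k\cdot V)k,\ -g_4|k|^2\pi\big).
\]
Choose the constants so that
\[
c_sg_4=-c_sg_3=b_1b_2,\qquad c_s(g_2-g_1)=\tfrac12(d_\parallel-b_1^2),\qquad g_1\langle e_\pi,P^0\rangle+g_4\langle e_\varsigma,P^0\rangle=0 .
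\]
Put $\Gamma=\frac12(d_\parallel+b_1^2)$. The operator $d+[a,g]$ is multiplication by $\Gamma|k|^2$ on $\pi$ and on $V\parallel k$, by $d_\perp|k|^2$ on $V\perp k$, and by $b_2^2|k|^2$ on $\varsigma$. In particular it commutes with $a(k)$.

Define $\tau>0$ by $\sqrt{\Gamma/\tau}+\sqrt{d_\perp/\tau}=c_s(1-c_s)$. Let $\boldsymbol\tau$ be multiplication by $\tau$ on $(\pi,V)$ and by $\tau b_2^2/d_\perp$ on $\varsigma$. In the rest frame, for $z=(z_0,k)$, set
\[
G^\nu z_\nu=-\boldsymbol\tau(z_0+a(k))+g(k),\qquad H^\mu z_\mu=-A^0g(k)(A^0)^{-1}.
\]
These are smooth in $(\alpha,\theta)$ and $O(3)$ equivariant, so they extend covariantly to $\mathcal O$.

The terms $D^{\mu\nu}$ and $A^\mu G^\nu$ contribute symmetric tensors to the energy-momentum tensor. In the rest frame, the term with $H$ contributes nothing to the densities and contributes a multiple of the identity to the stress. It contributes nothing to the energy flux, by the last condition on $g_1$. So the energy-momentum tensor is symmetric.

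We have
\[
(A^0)^{-1}B(z)=-\boldsymbol\tau(z_0+a(k))^2+d(k)+[a(k),g(k)].
\]
For real $k$, the three operators $\boldsymbol\tau$, $a$ and $d+[a,g]$ are simultaneously diagonal. The characteristic speeds are therefore $\pm c_s\pm\sqrt{\Gamma/\tau}$, which are simple, and $\pm\sqrt{d_\perp/\tau}$, which are triple. By the choice of $\tau$ they are distinct and lie in $(-1,1)$. This gives (A1). The dispersion relation factors into five equations
\[
\tau'(\lambda+ia'|k|)^2+(\lambda+ia'|k|)+d'|k|^2=0,\qquad\tau',d'>0,\quad a'\in\{0,\pm c_s\}.
\]
Their roots have negative real parts, except for $\lambda=0$ at $k=0$. The real parts equal $-1/(2\tau')$ for large $|k|$. This gives (A2).
\end{proof}

\subsection{The dispersion relation of a moving fluid}
From now on the frame is any admissible one. We work in the fixed inertial coordinates, in which the state $\psi$ need not be at rest. Let $B^{(j)}=B^{0j}+B^{j0}$. Once we know that $B^{00}$ is invertible, the roots of $\det\PP(\lambda,ik)=0$ are the eigenvalues of
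\[
M(\psi,k)=\begin{pmatrix}0&\langle k\rangle\\[2pt]
\langle k\rangle^{-1}(B^{00})^{-1}(iA^jk_j+B^{jl}k_jk_l)&(B^{00})^{-1}(A^0-iB^{(j)}k_j)\end{pmatrix}.
\]
For large $|k|$, the matrix $M/|k|$ is a smooth function of $\psi$, $\hat k=k/|k|$ and $1/|k|$, up to and including $1/|k|=0$.

\begin{lemma}\label{L:disp}
Let $\psi\in\UU$.
\begin{enumerate}
\item $B^{00}$ is invertible. At $1/|k|=0$, the matrix $M/|k|$ is diagonalizable. Its distinct eigenvalues $i\omega_j(\psi,\hat k)$ are imaginary and smooth, and have constant multiplicities.
\item The matrices $(B^{00})^{-1}A^0$, and $M(\psi,k)$ for $k\ne0$, have spectrum in $\{\Real\lambda<0\}$.
\item For large $|k|$, let $\Pi_j$ be the spectral projection of $M/|k|$ for the eigenvalues near $i\omega_j$. Then $N_j=(M-i|k|\omega_j)\Pi_j$ is smooth in $(\psi,\hat k,1/|k|)$ up to $1/|k|=0$. There its spectrum on the range of $\Pi_j$ lies in $\{\Real\lambda<0\}$.
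\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write real covectors as $\Xi=(\Xi_0,\vec\Xi)$ in the rest frame of $\psi$. By (A1) and isotropy, the set $\{\Xi\ne0:\det B(\Xi)=0\}$ is a disjoint union of sheets
\[
\Sigma_j=\{\Xi\neq0:\Xi_0=s_j|\vec\Xi|\},\qquad|s_j|\le1 .
\]
On $\Sigma_j$ the kernel of $B$ has a constant dimension $d_j$, and $\sum d_j=10$. The covector $n=dt$ satisfies $n_0>|\vec n|$. It lies on no sheet, so $B^{00}=B(n)$ is invertible.

The function $\Xi_0-s_j|\vec\Xi|$ increases at a rate at least $n_0-|\vec n|$ in the direction $n$. Hence the line $\omega\mapsto\omega\,dt+\hat k\cdot dx$, which misses the origin, meets each $\Sigma_j$ exactly once and transversally. This defines the $\omega_j$. The eigenspace of the limit matrix for $i\omega_j$ has dimension $d_j$, and (1) follows.

(2) Join $\psi$ to a state at rest by a path of boosts. Along the path, the eigenvalues in question vary continuously, and those of $(B^{00})^{-1}A^0$ are nonzero. An imaginary eigenvalue would give a real covector $\Xi\ne0$ with $\det\PP(i\Xi)=0$. This condition is Lorentz invariant, and (A2) excludes it. So the real parts keep the negative sign that they have at rest.

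(3) By (1), $(M/|k|-i\omega_j)\Pi_j$ vanishes at $1/|k|=0$, so $N_j$ is smooth. Let $\Xi=\omega_j\,dt+\hat k\cdot dx$. For bounded $\lambda'$ and $\rho\to\infty$,
\[
\PP(i\rho\Xi+\lambda'n)=\rho^2B(\Xi)+i\rho\big(A(\Xi)-\lambda'\partial_nB(\Xi)\big)+O(1).
\]
Let the columns of $\mathsf R$ and the rows of $\mathsf L$ be bases of the right and left kernels of $B(\Xi)$. By the Schur complement formula, $\rho^{d_j-10}\det\PP(i\rho\Xi+\lambda'n)$ tends to a nonzero multiple of
\begin{equation}\label{red}
\det\big(\mathsf L(A(\Xi)-\lambda'\partial_nB(\Xi))\mathsf R\big).
\end{equation}
Since $\det\PP(\lambda,ik)=\det(-B^{00})\det(\lambda-M)$, it also tends to a nonzero multiple of the characteristic polynomial of the limit of $N_j$ on the range of $\Pi_j$. So the limiting eigenvalues are the roots of \eqref{red}.

The same holds in the rest frame, with $n$ replaced by the time covector $n'$ of that frame. There the roots have negative real parts by (A2). Write $n=\varkappa n'+n''$ with $n''$ tangent to $\Sigma_j$ at $\Xi$. Then $\varkappa=n_0-s_j\vec n\cdot\vec\Xi/|\vec\Xi|>0$. Since $B$ has constant rank on $\Sigma_j$, we may differentiate $B\mathsf R=0$ along $\Sigma_j$, which gives $\mathsf L\,\partial_{n''}B\,\mathsf R=0$. Hence the roots of \eqref{red} are the rest-frame roots divided by $\varkappa$.
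\end{proof}

\subsection{The symmetrizer}
At low frequency the dissipation \eqref{Ddef} is degenerate. The next lemma repairs this.

\begin{lemma}\label{L:null}
There are real matrices $N^{\mu\nu}(\psi)=-N^{\nu\mu}(\psi)=-N^{\mu\nu}(\psi)^T$, smooth in $\psi$, with the following property. For $\psi$ in a compact set there are $\delta,c>0$ such that
\[
W_\mu\cdot(D^{\mu\nu}+\delta N^{\mu\nu})W_\nu\ge c|W|^2\quad\text{for all }W_0,\dots,W_3\in\R^5\text{ with }A^\mu W_\mu=0 .
\]
\end{lemma}

\begin{proof}
The symmetries are preserved by boosts, so we work in the rest frame. Denote the components of $W_\mu$, in the basis of Section \ref{SS:frame}, by $\partial_\mu\pi,\partial_\mu V,\partial_\mu\varsigma$. Define
\[
W_\mu\cdot N^{\mu\nu}W_\nu=\partial_0\pi\dive V-\nabla\pi\cdot\partial_0V+(\dive V)^2-\partial_iV_j\partial_jV_i .
\]
This is a sum of $2\times2$ Jacobians, so it has the stated symmetries. The constraint on $W$ reads $\partial_0\pi=-c_s\dive V$, $\partial_0V=-c_s\nabla\pi$, $\partial_0\varsigma=0$.

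The form $D$ is nonnegative. It vanishes exactly when $\nabla V$ is antisymmetric and $\nabla\varsigma=-b_1b_2^{-1}\nabla\pi$. On that subspace, the form $N$ equals $c_s|\nabla\pi|^2+|\nabla V|^2$, which is positive definite. So $D+\delta N$ is positive definite on the constrained space for small $\delta$, locally uniformly in $\psi$.
\end{proof}

\begin{lemma}\label{L:sym}
Let $K\subset\UU$ be compact. There is a smooth Hermitian matrix $S(\psi,k)$, defined for $\psi$ near $K$ and $k\in\R^3$, such that
\[
S\ge c,\qquad\Real(SM)\le0,\qquad|\partial_\psi^{I'}\partial_k^IS|\le C_{I,I'}\langle k\rangle^{-|I|}.
\]
\end{lemma}

\begin{proof}
The two inequalities are preserved by convex combinations. So it is enough to construct $S$ in three ranges of $|k|$ and use a partition of unity.

\emph{Large $|k|$.} Set
\[
S=\sum_j\int_0^\infty(e^{sN_j}\Pi_j)^*e^{sN_j}\Pi_j\,ds .
\]
By Lemma \ref{L:disp}(3), this is positive definite and smooth in $(\psi,\hat k,1/|k|)$ up to $1/|k|=0$. Hence it obeys the derivative bounds. As $M\Pi_j=N_j+i|k|\omega_j\Pi_j$, we get $2\Real(SM)=-\sum\Pi_j^*\Pi_j$.

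\emph{$k$ in a compact subset of $\R^3\setminus\{0\}$.} By Lemma \ref{L:disp}(2), we can take $S=\int_0^\infty e^{sM^*}e^{sM}ds$.

\emph{Small $|k|$.} The implicit function theorem gives a smooth $5\times5$ matrix $m(\psi,k)$ with $m(\psi,0)=0$ and
\begin{equation}\label{solv}
B^{00}m^2=(A^0-iB^{(j)}k_j)m+iA^jk_j+B^{jl}k_jk_l .
\end{equation}
The subspace $\{(\langle k\rangle y,my)\}$ is invariant under $M$, which acts on it by $y\mapsto my$. By Lemma \ref{L:disp}(2), the other five eigenvalues stay in the open left half-plane. So $M$ is smoothly similar to $\mathrm{diag}(m,m')$, and $m'$ is handled as in the previous case. It remains to symmetrize $m$.

Put $a=(A^0)^{-1}A^jk_j$, $\W_0=-a$, and $\W_j=k_j\mathrm{Id}$. Then $A^\nu\W_\nu=0$ and $\W_\mu^TA^\mu=0$. Expanding \eqref{solv} gives $m=-ia-m_2+O(|k|^3)$ with
\[
A^0m_2=B^{00}a^2-B^{(j)}k_ja+B^{jl}k_jk_l=\W_\mu^TB^{\mu\nu}\W_\nu+a^T\mathsf Z-\mathsf Za,
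\]
where $\mathsf Z=B^{0\nu}\W_\nu$. By \eqref{Bdef}, $\W_\mu^TB^{\mu\nu}\W_\nu=\W_\mu^TD^{\mu\nu}\W_\nu$. Moreover,
\[
\Real(a^T\mathsf Z-\mathsf Za)=\Real\big((\mathsf Z^T-\mathsf Z)a\big),\qquad\W_\mu^TN^{\mu\nu}\W_\nu=2\Real(N^{0j}k_j\,a).
\]
The matrix $\mathsf K=\mathsf Z^T-\mathsf Z-2\delta N^{0j}k_j$ is real, antisymmetric and linear in $k$. Thus $A^0+i\mathsf K$ is smooth, Hermitian, and positive for small $k$. Since $A^0a$ is real and symmetric,
\[
\Real\big((A^0+i\mathsf K)m\big)=-\W_\mu^T(D^{\mu\nu}+\delta N^{\mu\nu})\W_\nu+O(|k|^3).
\]
Lemma \ref{L:null}, applied to $W_\mu=\W_\mu y$, bounds the right side above by $-c|k|^2+O(|k|^3)$. This is nonpositive for small $k$.
\end{proof}

\subsection{Relativistic Navier--Stokes estimates}
Let $\mathsf D=-i\nabla$. Symbols are quantized with the coefficients on the left.

\begin{lemma}\label{L:linNS}
There is an integer $m_0$ with the following property. Suppose that $\psi(t,x)$ takes values in a compact set $K\subset\UU$, and that $|\nabla^I\psi|+|\nabla^I\partial_t\psi|\le C_0$ for $|I|\le m_0$. Then for small $\eps$, solutions of $\partial_tY=\eps^{-1}M(\psi,\eps\mathsf D)Y+h$ on $[0,T]$ satisfy
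\[
\|Y(t)\|_{L^2}\le C\|Y(0)\|_{L^2}+C\int_0^t\|h\|_{L^2}\,dt'.
\]
The constant $C$ and the threshold for $\eps$ depend only on $K$, $C_0$ and $T$.
\end{lemma}

\begin{proof}
We use the calculus of \cite[Sections 18.5--18.6]{Ho} for the metric $|dx|^2+\hbar^2|d\xi|^2$, whose Planck function is $\hbar=\eps/\langle\eps\xi\rangle$. Uniformly in $\eps$, the symbol $S(\psi,\eps\xi)$ has weight $1$ and the symbol $\eps^{-1}M(\psi,\eps\xi)$ has weight $\hbar^{-1}$. Composition, adjoints and changes of quantization produce errors that are smaller by a factor $\hbar$. The sharp G\aa rding inequality for systems \cite[Theorem 18.6.14]{Ho} states that a nonnegative Hermitian symbol of weight $\hbar^{-1}$ has a Weyl quantization bounded below by $-C$ on $L^2$. All the constants involve finitely many derivatives of the symbols, and this fixes $m_0$.

Let $\mathbf S=\Real\big(S(\psi,\eps\mathsf D)\big)$. Then $\mathbf S$ and $\partial_t\mathbf S$ are bounded on $L^2$, and $\mathbf S\ge c/2$ for small $\eps$. Up to a bounded operator, $\Real(\eps^{-1}\mathbf SM(\psi,\eps\mathsf D))$ is the Weyl quantization of $\eps^{-1}\Real(SM)\le0$. Therefore
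\[
\frac d{dt}(\mathbf SY,Y)_{L^2}\le C\|Y\|_{L^2}^2+C\|h\|_{L^2}\|Y\|_{L^2},
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fluid}(b)]
\emph{The approximate solution.} With $U=J^0_\eps[\psi]$ and $f=\psi$, the system \eqref{rNS} takes the form \eqref{abs}, where
\[
\GG=(B^{00})^{-1}\big(J_E^0(\psi)-U-B^{0j}\eps\partial_j\psi\big),\qquad\JJ^j=J^j_E(\psi)-B^{j0}\GG-B^{jl}\eps\partial_l\psi .
\]
Here $E=\Psi$ and $\Lambda=(B^{00})^{-1}A^0$, so \eqref{hyp2} follows from Lemma \ref{L:disp}(2). Fix $m\ge\max(\ell,m_0+2,4)$ and $N=m+4$. Apply Proposition \ref{P:H} with $f^\ini=0$, and write $\psi_a=f_a$ and $\psi_1=f_1$. Then
\[
J^0_\eps[\psi_a]=U_a-B^{00}r_2,\qquad J^j_\eps[\psi_a]=\JJ^j-B^{j0}r_2,
\]
so $\partial_\mu J^\mu_\eps[\psi_a]=O(\eps^N)$ in $H^m$. The layer terms carry a factor $\eps$. Hence $\psi_a$, $\partial\psi_a$ and $\eps\partial^2\psi_a$ are uniformly bounded, with all their spatial derivatives.

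The first-order coefficients of the currents in \eqref{firstorder} are $A^\mu\psi_1-B^{\mu\nu}\partial_\nu\psi_0$. By \eqref{Bdef} and \eqref{rE}, they equal
\[
A^\mu(\psi_1-G^\nu\partial_\nu\psi_0)-D^{\mu\nu}\partial_\nu\psi_0 .
\]
They are conserved by \eqref{outer}, and their initial density is $U^\ini$. So they are the currents $J_1^\mu$ of \eqref{J1}.

\emph{The remainder.} Write $\psi=\psi_a+R$ and $Y=(\langle\eps\mathsf D\rangle R,\eps\partial_tR)$. The data give $R(0)=0$ and $\eps\partial_tR(0)=-r_2(0)$. Subtracting the equations for $\psi$ and $\psi_a$, we obtain
\[
A^\mu(\psi)\partial_\mu R-\eps B^{\mu\nu}(\psi)\partial_\mu\partial_\nu R=\mathsf cR+\mathsf c^\mu\eps\partial_\mu R-\partial_\mu J^\mu_\eps[\psi_a]=:h_0 .
\]
The coefficients $\mathsf c,\mathsf c^\mu$ are smooth functions of $\psi_a,R,\partial\psi_a,\partial R$ and $\eps\partial^2\psi_a$. Equivalently,
\begin{equation}\label{Yeq}
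\partial_tY=\eps^{-1}M(\psi,\eps\mathsf D)Y-\big(0,(B^{00})^{-1}h_0\big).
\end{equation}
For fixed $\eps$ this is a symmetrizable hyperbolic system. It has a unique local solution, which continues as long as $\psi$ stays in a compact subset of $\UU$ and $Y$ stays bounded in $H^m$; see \cite[Chapter 5]{T}.

Assume that $\|Y\|_{H^m_\eps}\le\eps^{m+2}$ on some interval $[0,T']$. Then
\[
\|R\|_{H^{m+1}}+\|\partial_tR\|_{H^m}\le C\eps .
\]
So $\psi$ satisfies the hypotheses of Lemma \ref{L:linNS}, and every coefficient $\mathsf b$ in \eqref{Yeq} is bounded in $W^{m,\infty}+H^m$. For $I'\le I$ with $1\le|I'|\le|I|\le m$, we have
\begin{equation}\label{prod}
\eps^{|I'|-1}\|\nabla^{I'}\mathsf b\,(\eps\nabla)^{I-I'}Y'\|_{L^2}\le C\|Y'\|_{H^{m-1}_\eps}.
\end{equation}
Indeed, if $|I'|\le m-2$, then $\nabla^{I'}\mathsf b$ is bounded. Otherwise $|I-I'|\le1$, and we put the second factor in $L^\infty$. This costs $\eps^{-3/2}$, which is absorbed by $\eps^{|I'|-1}$.

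The operator $M(\psi,\eps\mathsf D)$ is a sum of such coefficients times Fourier multipliers of order at most one in $\eps\mathsf D$. So \eqref{prod} bounds $\eps^{-1}[(\eps\nabla)^I,M(\psi,\eps\mathsf D)]Y$ in $L^2$ by $C\|Y\|_{H^m_\eps}$. It also bounds the last term of \eqref{Yeq} in $H^m_\eps$ by $C\|Y\|_{H^m_\eps}+C\eps^N$. Applying Lemma \ref{L:linNS} to each $(\eps\nabla)^IY$, we find
\[
\|Y(t)\|_{H^m_\eps}\le C\eps^N+C\int_0^t\|Y\|_{H^m_\eps}\,dt'.
\]
Hence $\|Y\|_{H^m_\eps}\le C\eps^{m+4}$, which improves the assumption for small $\eps$. The solution therefore exists on $[0,T]$, and $\|R\|_{H^{m+1}}+\|\partial_tR\|_{H^m}\le C\eps^3$. Together with \eqref{firstorder}, this proves the theorem.
\end{proof}

\section{The relativistic Boltzmann equation}\label{S:B}

\subsection{The linearized collision operator}
Fix a compact set $K$ of states, and a function $\M^*=Ce^{-cP^0}$ with $\M_\psi\le\M^*$ on $K$. Since $\vo\sigma$ is bounded and $P'^0,Q'^0\le2P^0Q^0$, the operator $\Q$ is bounded from $X\times X$ to $X$. By Minkowski's inequality we also have
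\begin{equation}\label{bil}
\|\Q(F,G)\|_{L^1_wL^2}\le C\|F\|_{L^1_wL^\infty}\|G\|_{L^1_wL^2},\qquad
\|\Q(F,G)\|_{L^1_wH^m_\eps}\le C\eps^{-3/2}\|F\|_{L^1_wH^m_\eps}\|G\|_{L^1_wH^m_\eps}
\end{equation}
for $m\ge2$. In particular $\LL_\psi$ is a bounded operator on $X$ that depends smoothly on $\psi$.

We use one known result, the spectral gap
\begin{equation}\label{gap}
\langle L_\psi h,h\rangle\ge\delta_0\|(1-\Pi)h\|^2,\qquad\delta_0>0 .
\end{equation}
For constant $\sigma$ and a state at rest, see \cite{DE,GS}. The left side of \eqref{gap} equals
\[
\frac14\int\vo\sigma\,\M_\psi(p)\M_\psi(q)\,[h(p)+h(q)-h(p')-h(q')]^2\,d\omega\,dq\,dp .
\]
This expression is monotone in $\sigma$ and Lorentz invariant, so \eqref{gap} holds for our kernels and for all states. Its square root is the norm of a bounded linear function of $(\sqrt{\M_\psi}h)\otimes\sqrt{\M_\psi}\in L^2(dp\,dq)$. Thus $L_\psi$ is bounded, and $\sqrt{\M_\psi}L_\psi\M_\psi^{-1/2}$ is norm continuous in $\psi$ on $L^2(dp)$. The same is true of the projection, so $\delta_0$ is uniform on $K$.

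\begin{lemma}\label{L:split}
If $\gamma$ is large, then for $\psi\in K$ we can write $\LL_\psi=-\nu_\psi+\K^\flat_\psi+\K^\sharp_\psi$, where:
\begin{enumerate}
\item $\nu_\psi$ is multiplication by a bounded function with $\nu_\psi(p)\ge\nu_0>0$;
\item $|\K^\flat_\psi g|\le\K^*|g|$, for a positive operator $\K^*$ that is independent of $\psi$ and has norm at most $\nu_0/2$ on $X$;
\item the kernel of $\K^\sharp_\psi$ is supported in $\{|p|,|p'|\le R\}$ and is bounded by $C|p-p'|^{-1}$, for some $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_\psi(p)=\int\vo\sigma\M_\psi(q)\,d\omega\,dq$. With $\tilde v=q/Q^0$, we have $4\vo^2=|v-\tilde v|^2-|v\times\tilde v|^2$. So $\int\vo\M_\psi\,dq$ is a continuous positive function of $(\psi,v)\in K\times\{|v|\le1\}$. This gives (1), with $\nu_0$ independent of $\gamma$.

By \eqref{weak}, the operator $\K_\psi=\LL_\psi+\nu_\psi$ is dominated by the positive operator $\K^+$ defined by
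\[
\int(\K^+g)h\,dp=\sigma_1\int\vo\,g(p)\M^*(q)[h(p')+h(q')+h(q)]\,d\omega\,dq\,dp .
\]
Let $k^+(p',p)$ be its kernel. We first bound it for $|p|,|p'|\le R$. The term $h(q)$ has a bounded kernel. The other two terms are equal, by the substitution $\omega\to-\omega$. We use the identity
\[
\vo\,d\omega=\frac{\varrho^2+4}{2P^0Q^0}\,\delta^{(4)}(P+Q-P'-Q')\,\frac{dp'\,dq'}{P'^0Q'^0}
\]
and the bound $\varrho^2+4\le4P^0Q^0$. After integration in $q'$, the kernel of these terms is at most
\[
C\int\M^*(q)\,\delta\big(2Q^\mu(P-P')_\mu+(P-P')^\mu(P-P')_\mu\big)\,dq .
\]
The derivative in $q$ of the argument of $\delta$, in the direction of $p-p'$, is at least $2(|p-p'|-|P^0-P'^0|)\ge c_R|p-p'|$. Integrating first in this direction gives $k^+\le C_R|p-p'|^{-1}$.

Next we estimate the tails. By \eqref{post}, when $\omega$ is uniform on $\mathbb S^2$, the energy $P'^0$ is uniform on a subinterval of $[0,P^0+Q^0]$ with the same midpoint. By convexity, the average of $(P'^0)^\gamma$ is at most $(P^0+Q^0)^\gamma/(\gamma+1)$. Hence
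\[
\limsup_{|p|\to\infty}\frac1{w(p)}\int k^+(p',p)w(p')\,dp'\le\frac{8\pi\sigma_1\|\M^*\|_{L^1}}{\gamma+1}.
\]
Take $\gamma$ so large that the right side is at most $\nu_0/4$. There is then $R_1$ such that $\int k^+(p',p)w(p')\,dp'\le\frac12\nu_0w(p)$ for $|p|\ge R_1$.

If $|p|\le R_1$, an outgoing momentum larger than $R$ requires $Q^0\ge R-P^0$. So for large $R\geq R_1$, the integral over $|p'|>R$ is at most $\nu_0/2$. Let $\K^\sharp_\psi$ be the part of $\K_\psi$ with $|p|,|p'|\le R$. Let $\K^\flat_\psi$ and $\K^*$ be the remaining parts of $\K_\psi$ and $\K^+$.
\end{proof}

Let $\mathcal H_\psi=L^2(\M_\psi^{-1}dp)$. The Cauchy--Schwarz inequality and the local square integrability of $|p|^{-1}$ give
\begin{equation}\label{embed}
\|P^0g\|_X\le C\|g\|_{\mathcal H_\psi},\qquad\|\K_\psi^\sharp g\|_{\mathcal H_\psi}\le C\|g\|_X .
\end{equation}

\begin{lemma}\label{L:decay}
On $X_0=\{g\in X:J^0[g]=0\}$ we have $\|e^{s\LL_\psi}\|\le Ce^{-cs}$, uniformly for $\psi\in K$.
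\end{lemma}

\begin{proof}
Write $e^{s\LL_\psi}g=g_1+g_2$, where
\[
\partial_sg_1=(-\nu_\psi+\K_\psi^\flat)g_1,\quad g_1(0)=g,\qquad\partial_sg_2=\LL_\psi g_2+\K_\psi^\sharp g_1,\quad g_2(0)=0 .
\]
By Lemma \ref{L:split}, $\|g_1\|_X\le e^{-\nu_0s/2}\|g\|_X$. By \eqref{embed}, the source for $g_2$ decays exponentially in $\mathcal H_\psi$. By \eqref{gap}, so does the part of $g_2$ orthogonal to $\M_\psi\mathcal N$. The remaining part is determined by $J^0[g_2]=-J^0[g_1]$, so it decays as well.
\end{proof}

\subsection{The transport coefficients}

\begin{lemma}\label{L:CE}
The coefficients \eqref{CE} are smooth and positive. If $A^\mu(\psi)W_\mu=0$ and $g\in X$ solves $\LL_\psi g=v^\mu(\phi\cdot W_\mu)\M_\psi$, then for some $\chi\in\R^5$
\[
J^\mu[g]=A^\mu(\psi)\chi-D^{\mu\nu}_*(\psi)W_\nu .
\]
\end{lemma}

\begin{proof}
None of $v^1$, $v^1P^2$ and $v\cdot p=P^0-1/P^0$ belongs to $\mathcal N$, so the coefficients are positive. By Lemma \ref{L:decay}, $\LL_\psi$ is invertible on $X_0$, and its inverse is smooth in $\psi$. Since $\M_\psi L_\psi^{-1}(1-\Pi)h=-\LL_\psi^{-1}(\M_\psi(1-\Pi)h)$, the coefficients are smooth.

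Since $X=\M_\psi\mathcal N\oplus X_0$, two solutions $g$ differ by some $\M_\psi\,\chi\cdot\phi$, whose currents are $A^\mu\chi$. So it is enough to check the formula for one solution. After multiplication by $P^0$ the equation is Lorentz invariant, so we may work in the rest frame.

The constraint on $W$ says that $v^\mu\phi\cdot W_\mu$ is orthogonal to $\mathcal N$. It therefore equals $(1-\Pi)(v^j\phi\cdot W_j)$. The solution $g=-\M_\psi L_\psi^{-1}(1-\Pi)(v^j\phi\cdot W_j)$ has $J^0[g]=0$ and $J^i[g]=-\tilde D^{ij}W_j$, where $\tilde D$ is the symmetric tensor of the quadratic form $\mathfrak g[v^j\phi\cdot W_j]$.

Write $W_j=\partial_j(\alpha,\beta)$. Since $v^jP^0=P^j\in\mathcal N$, modulo $\mathcal N$ we have
\[
v^j\phi\cdot W_j=v\cdot\nabla\alpha+v^iP^j(\mathring\nabla\beta)_{ij}+\tfrac13(v\cdot p)\dive\beta .
\]
The three terms lie in inequivalent irreducible representations of $O(3)$, and $L_\psi$ commutes with $O(3)$. So the form is \eqref{Ddef} with the coefficients \eqref{CE}. That is, $\tilde D=D_*$.
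\end{proof}

\subsection{Relativistic Boltzmann estimates}
Let $K$ be the range of $\psi_0$, and write $\M=\M_{\psi_0(t,x)}$ and $\LL=\LL_{\psi_0(t,x)}$. The following lemma plays the role of the $L^2$ and $L^\infty$ estimates of \cite{SS}. We deduce Theorem \ref{T:main} from it and then give its proof.

\begin{lemma}\label{L:linB}
Solutions of $\partial_tR+v\cdot\nabla R=\eps^{-1}\LL R+h$ on $[0,T]$ with $R(0)=0$ satisfy
\[
\|R(t)\|_{L^1_wL^2}\le C\int_0^t\|h\|_{L^1_wL^2}\,dt'.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{The approximate solution.} Choose a linear map $\mathsf e:\R^5\to X$ with $J^0[\mathsf eU]=U$. Write $F=\mathsf eU+f$ with $f\in\mathfrak B=X_0$. Then \eqref{rB} takes the form \eqref{abs}, where
\[
\JJ^j=J^j[F],\qquad\GG=\Q(F,F)-v\cdot\eps\nabla F+\mathsf eJ^j[\eps\partial_jF].
\]
Here $E(U)=\M_{\Psi(U)}-\mathsf eU$ and $\Lambda=\LL_{\Psi(U)}|_{X_0}$, so \eqref{hyp2} is Lemma \ref{L:decay}. Apply Proposition \ref{P:H} with $N=\ell+3$ and $\mathsf eU^\ini+f^\ini=g^\ini$. We obtain $F_a=\M+\eps\tilde F$, which has the data \eqref{dataB}.

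For functions supported in a bounded set of $x$, the $L^1_wL^\infty$ norm is controlled by the $C^3(\R^3;X)$ norm, by the fundamental theorem of calculus and Fubini's theorem. So all spatial derivatives of $\tilde F$ are uniformly bounded in $L^1_wL^\infty$. Likewise
\[
r_a=\partial_tF_a+v\cdot\nabla F_a-\eps^{-1}\Q(F_a,F_a)=O(\eps^N)\quad\text{in }L^1_wH^\ell .
\]

By \eqref{outer}, the coefficient $F_1=\mathsf eU_1+f_1$ solves
\[
\LL F_1=(\partial_t+v\cdot\nabla)\M=v^\mu(\phi\cdot\partial_\mu\psi_0)\M .
\]
Lemma \ref{L:CE} gives $J^\mu[F_1]=A^\mu\chi-D_*^{\mu\nu}\partial_\nu\psi_0$ for some smooth $\chi$. These currents are conserved, and their initial density is $J^0[g^\ini]$. So they are the currents $J_1^\mu$ of \eqref{J1}, with $D=D_*$.

\emph{The remainder.} The function $R=F^\eps-F_a$ has zero data and solves
\[
\partial_tR+v\cdot\nabla R=\eps^{-1}\LL R+2\Q(\tilde F,R)+\eps^{-1}\Q(R,R)-r_a .
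\]
By \eqref{bil}, for fixed $\eps$ there is a unique local solution in $L^1_wH^\ell$, and it continues while this norm is finite. The usual iteration, which treats the loss term implicitly, shows that $F^\eps\ge0$ if its data are nonnegative.

Let $\mathcal R=\|R\|_{L^1_wH^\ell_\eps}$, and apply $(\eps\nabla)^I$ with $|I|\le\ell$. Each term in the commutator with $\eps^{-1}\LL$ has the form $C\eps^{|I'|-1}\Q(\nabla^{I'}\M,(\eps\nabla)^{I-I'}R)$ with $|I'|\ge1$. By \eqref{bil}, it is at most $C\mathcal R$. Lemma \ref{L:linB} and \eqref{bil} give
\[
\mathcal R(t)\le C\int_0^t\big(\mathcal R+\eps^{-5/2}\mathcal R^2+\eps^N\big)\,dt'.
\]
Since $N\ge3$, a continuity argument yields $\mathcal R\le C\eps^N$ on $[0,T]$ for small $\eps$. Hence
\begin{equation}\label{remB}
\|J^\mu[F^\eps]-J^\mu[F_a]\|_{H^\ell}\le C\eps^3 .
\end{equation}
By \eqref{firstorder} and \eqref{remB}, the currents $J^\mu[F^\eps]$ satisfy the estimate \eqref{expNS}, with the same $J_1^\mu$ as the rNS solution. Subtracting the two estimates gives \eqref{main0} and \eqref{mainj}.
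\end{proof}

\begin{proof}[Proof of Lemma \ref{L:linB}]
Since $\log\M=\psi_0\cdot\phi$, we have $|(\partial_t+v\cdot\nabla)\log\M|\le2C_0P^0$ for some $C_0$. We solve, with zero data,
\begin{align*}
(\partial_t+v\cdot\nabla)R_1&=\eps^{-1}(-\nu+\K^\flat)R_1+C_0P^0R_2+h,\\
(\partial_t+v\cdot\nabla+C_0P^0)R_2&=\eps^{-1}\LL R_2+\eps^{-1}\K^\sharp R_1 .
\end{align*}
The norms are $\mathcal R_1=\|R_1\|_{L^1_wL^2}$ and $\mathcal R_2=(\int|R_2|^2\M^{-1}\,dx\,dp)^{1/2}$. By the choice of $C_0$, the flows generated by the two left sides do not increase these norms. Minkowski's inequality, the bound $\M\le\M^*$ and Lemma \ref{L:split} give, as in \eqref{embed},
\[
\|P^0R_2\|_{L^1_wL^2}\le C\mathcal R_2,\qquad\Big(\int|\K^\sharp R_1|^2\M^{-1}\,dx\,dp\Big)^{1/2}\le C_1\mathcal R_1 .
\]
So the operators on the right are bounded, and the system has a solution. By uniqueness, $R=R_1+R_2$.

For the first equation we estimate the $L^2_x$ norm at each $p$, use Lemma \ref{L:split}(1) and (2), and integrate against $w$. For the second we use that $\LL\le0$ on $\mathcal H_{\psi_0(t,x)}$. The results are
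\[
\frac{d\mathcal R_1}{dt}\le-\frac{\nu_0}{2\eps}\mathcal R_1+C\mathcal R_2+\|h\|_{L^1_wL^2},\qquad\frac{d\mathcal R_2}{dt}\le\frac{C_1}\eps\mathcal R_1 .
\]
The terms of size $1/\eps$ cancel in the derivative of $\mathcal R_1+\frac{\nu_0}{2C_1}\mathcal R_2$. Gronwall's inequality bounds this sum, and the sum controls $\|R\|_{L^1_wL^2}$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
(a) Let $\psi_*\in\UU$ be a state at rest at which the coefficients differ, and put $\tilde D=D_*-D$. The symbol $D^{ij}k_ik_j$ determines $\kappa$, $\eta$ and $\frac43\eta+\zeta$. So we can choose $\psi^\ini$, with values in $\UU$ and constant outside a ball, such that
\[
\psi^\ini(0)=\psi_*,\qquad\nabla\psi^\ini(0)=0,\qquad\tilde D^{ij}(\psi_*)\partial_i\partial_j\psi^\ini(0)\ne0 .
\]
Let $\psi_0$ be the local rE solution with these data, and take $g^\ini=0$.

By Theorem \ref{T:fluid} and the proof of Theorem \ref{T:main}, the difference of the densities is $\eps\Delta^0+O(\eps^2)$. Here $\Delta^\mu=A^\mu\tilde\chi-\tilde D^{\mu\nu}\partial_\nu\psi_0$ is conserved, and $\Delta^0|_{t=0}=0$. Thus at $t=0$,
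\[
\Delta^j=\big(A^j(A^0)^{-1}\tilde D^{0\nu}-\tilde D^{j\nu}\big)\partial_\nu\psi_0 .
\]
At the origin, $\partial\psi_0=0$ and $\tilde D^{0\nu}=\tilde D^{\nu0}=0$. Hence $\partial_t\Delta^0=-\partial_j\Delta^j=\tilde D^{ij}\partial_i\partial_j\psi^\ini\ne0$ there. So $\Delta^0$ does not vanish identically.

(b) Let $\psi_0\equiv\psi_\infty$ be a constant state in $\UU$. As $v^1\notin\mathcal N$, there is a bounded function $h$ that is orthogonal to $\mathcal N$ and has $\langle v^1,h\rangle\ne0$. Take $0\ne b\in C_c^\infty(\R^3)$ and set
\[
g^\ini=-b(x)\LL(\M h)=b(x)\M L_{\psi_\infty}h .
\]
The function $L_{\psi_\infty}h$ is bounded, so the data \eqref{dataB} are nonnegative for small $\eps$. Since $J^0[g^\ini]=0$, the rNS solution is constant.

In the kinetic expansion, $U_1=0$, $f_1=0$ and $\hat f_1=e^{s\LL}g^\ini$. Therefore
\[
U_2(0)=-\hat U_2(0)=-\int_0^\infty\partial_jJ^j[e^{s\LL}g^\ini]\,ds=-(\partial_jb)\,J^j[\M h].
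\]
Its first component is $-\langle v^j,h\rangle\partial_jb$, which is not identically zero. So $U_2(t)\ne0$ for some fixed $t>0$. At that time, \eqref{remB} shows that the difference of the densities is $\eps^2U_2(t)+O(\eps^3)$.
\end{proof}

\end{document}
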